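# Two thresholds in the many-body crossover of a quantum carpet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Lieb–Liniger bosons released from a box into a larger one, and derive the return of the quantum carpet at strong coupling $\gamma$ in the limit $N\to\infty$. The crossover splits into two. Canals and ridges reappear at $\gamma\sim N^{1/2}$, with a profile that we give explicitly. The revival of the many-body state reappears only at $\gamma\sim N^{2/3}$, with a height given by a Fredholm determinant. Between these thresholds the carpet has its full fermionic contrast while the autocorrelation function vanishes. Both results are proved from the exact Bethe states.

## I. Introduction

The self-images that Talbot saw behind a grating [1] have a quantum counterpart in the revivals of a wave packet in a box [2]. Between revivals, the probability density forms a quantum carpet, crossed by straight canals and ridges [3]. These lines come from interference and have been proposed as probes of decoherence [4].

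For many ideal fermions released from a smaller box, Grochowski *et al.* [5] found that the lines become narrow and keep a finite relative depth. Łebek, Grochowski and Rzążewski [6] then studied the same quench for interacting bosons. From exact solutions for $N=2,3$ they found that the carpet and the revival are lost at moderate coupling and recovered near fermionization. They also obtained the first-order shift of the revival time. On a ring, Kaminishi and Mori [7] derived perturbative recurrence times, valid below a system size that depends on the initial state. These works leave open how strong the coupling must be for a large gas, and what the crossover looks like there.

Here we answer both questions. We use the known description of a strongly coupled gas as hard rods of negative length [8–10]; a related Fermi–Bose transformation appears in Ref. [11]. The main difficulty is to control this description in norm up to the revival time, at couplings where the neglected many-body phases diverge with $N$.

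## II. Model

In units $\hbar=2m=1$ the Hamiltonian is

$$H=-\sum_j\partial_{x_j}^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad c=\frac{N\gamma}{L},\tag{1}$$

with hard walls at $0$ and $L$. The initial state $\Psi_0$ is the ground state in $[0,D]$, where $d=D/L\in(0,1)$ is fixed. We study the density $\rho(x,t)$, normalized to $N$, and $A(t)=|\langle\Psi_0|\Psi(t)\rangle|^2$. The free revival time is $T_{\rm rev}=2L^2/\pi$.

Wave functions are restricted to $x_1<\dots<x_N$. Gaudin's eigenstates [12] are labelled by integers $1\le I_1<\dots<I_N$, with $I_j=j$ in the ground state. Put $\theta(k)=\arctan(k/c)$. The equations

$$k_jL+\sum_{i\ne j}\sum_\pm\theta(k_j\pm k_i)=\pi I_j\tag{2}$$

have a unique real solution. The energy is $E_I=\sum_jk_j^2$, and

$$\psi_I\propto\sum_{w}\det(w)\exp\Big[i\,wk\cdot x+i\sum_{i<j}\sum_\pm\theta\big((wk)_j\pm(wk)_i\big)\Big],\tag{3}$$

where $w$ runs over signed permutations. These states form an orthogonal basis. This is Theorem 2.1 of Ref. [13] for repulsive Robin walls of any strength, and the roots, eigenfunctions and levels converge in the hard-wall limit.

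Let $a=2/c$. The rod map takes a fermionic wave function $\Phi$ to

$$(R\Phi)(x)=\Phi(y),\qquad y_j=x_j+(j-1)a.\tag{4}$$

It leads to the renormalized quantities

$$L_*=L+(N-1)a,\quad D_*=D+(N-1)a,\quad k_F=\frac{\pi N}{D_*},\quad T_*=T_{\rm rev}\Big[1+\frac{2(N-1)}{N\gamma}\Big]^2.\tag{5}$$

**Throughout, $N\to\infty$ with $\gamma\ge N^\beta$ for a fixed $\beta>4/9$, and $0\le t\le t_{\max}$ with $t_{\max}/T_*$ fixed.** "For most times" means outside a vanishing fraction of this interval. Constants $C$ do not depend on $N$ or $\gamma$.

Let $\Phi_0$ be the Fermi sea of $N$ particles in $[0,D_*]$. Let $\Phi_0(t)$ be its free evolution in $[0,L_*]$ with the dispersion

$$\epsilon(k)=k^2+g\,(k^4+2k_F^2k^2),\qquad g=\frac{4N}{3L_*c^3}.\tag{6}$$

**Proposition.** *Uniformly in $t$, $A(t)=|\langle\Phi_0|\Phi_0(t)\rangle|^2+o(1)$. Moreover, there is a real $E_0$ such that for most times*

$$\|\Psi(t)-e^{-iE_0t}R\Phi_0(t)\|\le C(\log N)^{-3/2}.\tag{7}$$

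The proof is in Appendix A.

## III. Quantum carpets

Fix an integer $p\ge1$ and $j\in\{0,1\}$. Let $x_p(t)$ be the position of a point that leaves the wall $x=jL$ at $t=0$ and bounces between the walls with speed $2pL/T_*$. With $\tau=2\pi t/T_*$, define

$$\mathcal C(\xi,t)=1-(-1)^{jp}\,\frac{\sin\pi pd}{\pi pd}\int_0^1\cos(2w\xi)\,e^{-\Gamma_p(t)w^2}dw,\tag{8}$$

$$\Gamma_p(t)=\frac{64}{\pi^2d^3}\,\frac{N}{\gamma^2}\sum_{r,\ell\ge1}\frac{\sin^2(\pi rd)\,\sin^2(p\ell\tau)\,\sin^2(r\ell\tau)}{r^2\ell^2}.\tag{9}$$

**Theorem 1.** *For every bounded interval $J$,*

$$\frac1{t_{\max}}\int_0^{t_{\max}}dt\,\bigg|\int_Jd\xi\,\Big[\frac LN\,\rho\Big(x_p(t)+\frac{\xi}{k_F},t\Big)-\mathcal C(\xi,t)\Big]\bigg|\longrightarrow0.\tag{10}$$

The proof is in Appendix B.

For $\gamma\gg N^{1/2}$, Eq. (8) reduces to the ideal-fermion profile of Ref. [5]. For $\gamma\ll N^{1/2}$ the profile is flat, because the double sum is positive whenever $\sin p\tau\ne0$. In between, the central depth of the profile is multiplied by

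$$\frac{\sqrt\pi\,\operatorname{erf}\sqrt{\Gamma_p}}{2\sqrt{\Gamma_p}}.$$

The mechanism can be read from Eq. (4). An atom is displaced from its fermionic position by $a$ times the number of atoms to its left. After the release this number fluctuates by about $\sqrt N$, so a line of width $1/k_F$ is blurred once $k_Fa\sqrt N\sim1$. Number fluctuations similarly damp $2k_F$ oscillations in equilibrium [14]. Here the blurring does not accumulate, since $\Gamma_p$ has period $T_*/2$.

## IV. Dephasing signatures

The autocorrelation function depends on a different parameter,

$$\lambda=\frac{8\pi^3}{3d^4}\,\frac{N^2}{\gamma^3}.\tag{11}$$

**Theorem 2.** *(a) Suppose $\lambda\to\lambda_0<\infty$. Fix an integer $n\ge1$ and a real $s$. Then*

$$A\big(nT_*+s/k_F^2\big)\longrightarrow\big|\det(1+\mathcal K)_{L^2(0,1)}\big|^2,\tag{12}$$

*where*

$$\mathcal K(u,v)=\frac{2uv}{\pi^2F(u)}\,\frac{G(u)-G(v)}{u^2-v^2},\qquad G(u)=\int_0^\infty\frac{F(w)-F(u)}{w^2-u^2}\,dw,$$

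$$F(w)=\exp\big[-isw^2-in\lambda_0(w^4+2w^2)\big].$$

*(b) Uniformly in $t$, and whether or not $\lambda$ is bounded,*

$$A(t)\le C\exp\big[-C^{-1}(\lambda t/T_*)^{1/4}\big]+o(1).\tag{13}$$

The proof is in Appendix C.

For $\lambda_0=s=0$ the kernel vanishes and the revival is complete. For $\lambda\to\infty$, Eq. (13) excludes a revival at every time comparable to $T_*$. The two theorems therefore give three regimes.

| Coupling | Canals and ridges | Revival |
|---|---|---|
| $N^\beta\le\gamma\ll N^{1/2}$ | erased | absent |
| $N^{1/2}\ll\gamma\ll N^{2/3}$ | full contrast | absent |
| $\gamma\gg N^{2/3}$ | full contrast | complete |

The first-order expansion of $T_*$ is the revival time $T_{\rm rev}[1+4(N-1)/N\gamma]$ of Ref. [6]. However, the revival peak has width only $T_{\rm rev}/N^2$. We show in Appendix C that for $N^{2/3}\ll\gamma\ll N$ the autocorrelation tends to $0$ at the first-order time, although it tends to $1$ at $T_*$.

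## V. Conclusions and outlook

We have obtained the fermionization crossover of the quantum carpet in the many-body limit, with two sharp thresholds and both crossover functions. Canals and ridges respond to fluctuations of the excluded length. Revivals respond to the quartic correction to the dispersion. A sharp carpet therefore does not certify a many-body revival.

The condition $\beta>4/9$ is technical, and both thresholds lie inside its range. Our results do not cover fixed $\gamma$ or the weakly interacting end of the crossover, which are natural next problems.

## Appendix A: Bethe states in fermionic coordinates

In the appendices we choose the unit of length so that $L_*=\pi$. Then $T_*=2\pi$, $c\asymp N\gamma$ and $k_F=N/d_*$, where $d_*=D_*/\pi=d+O(1/\gamma)$. We put $M=\lceil N\log N\rceil$, write $f\lesssim h$ for $f\le(\log N)^Ch$, and denote the Hilbert–Schmidt norm by $\|\cdot\|_2$.

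We use two standard facts.

* **(F1)** In a Slater determinant with projector $\Pi$, a one-body observable $f$ has mean $\operatorname{tr}\Pi f$ and variance $\frac12\|[\Pi,f]\|_2^2$. The particle number in an interval is distributed as a sum of independent Bernoulli variables [15].
* **(F2)** If real frequencies $\omega_m$ are separated by at least $1$, then $\int_0^{t_{\max}}|\sum_mb_me^{i\omega_mt}|^2dt\le C\sum_m|b_m|^2$ [16].

### 1. Overlaps

Let $\varphi_m=\sqrt{2/\pi}\,\sin my$ and $q_n=n/d_*$. The overlap of $\varphi_m$ with the $n$th mode of $[0,D_*]$ is

$$\Lambda_{nm}=\frac{2(-1)^n}{\pi\sqrt{d_*}}\,\frac{q_n\sin(\pi d_*m)}{m^2-q_n^2},\qquad|\Lambda_{nm}|\le\frac{C}{1+|m-q_n|}.$$

The projector of $\Phi_0$ is $P_{mm'}=\sum_{n\le N}\Lambda_{nm}\Lambda_{nm'}$. For $K\ge2$ it satisfies

$$\sum_{m>Kk_F}P_{mm}\le CK^{-3},\qquad\sum_{m>Kk_F}m^2P_{mm}\le CN^2/K.\tag{A1}$$

Completeness of the small-box modes gives

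$$P_{mm'}=d_{m-m'}-d_{m+m'}-\sum_{n>N}\Lambda_{nm}\Lambda_{nm'},\qquad d_r=\frac{\sin\pi rd_*}{\pi r}.\tag{A2}$$

Let $\mathcal H_M$ be the span of the determinants $\Phi_I=\det[\varphi_{I_i}(y_j)]$ with $I_N\le M$. Let $\Phi$ be the normalized projection of $\Phi_0$ onto $\mathcal H_M$. It is a Slater determinant with a real projector $Q$. By (A1), both $\|\Phi-\Phi_0\|$ and $\|Q-P\|_2$ are $O((\log N)^{-3/2})$. We write $\Phi(t)$ and $Q(t)$ for their evolution under the dispersion (6).

The sums of $\Lambda_{nm}^2$ over $\{n\le N,\,m>k_F\}$ and over $\{n>N,\,m\le k_F\}$ are $O(\log N)$. So is the sum of $d_{m+m'}^2$ over $m,m'\le k_F$. Hence

$$\|Q-P^0\|_2^2\le C\log N,\qquad P^0_{mm'}=d_{m-m'}\,\mathbf 1_{m,m'\le k_F}.\tag{A3}$$

Let $u(m)$ be $m/M$ clipped to $[-1,1]$, and let $S\varphi_m=\varphi_{m+1}$. Directly from the entries, $\|[P^0,S]\|_2\le C$ and $\|[P^0,\mathbf 1_{m>m_0}]\|_2^2\le C\log N$. For $m\ge1$, the function $u(m)^b$ is a mixture of step functions. Thus, uniformly in $b$ and $\ell$,

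$$\|[Q,\operatorname{diag}u(m)^b]\|_2\le C\sqrt{\log N},\qquad\|[Q,S^\ell]\|_2\le C(\ell+\sqrt{\log N}).\tag{A4}$$

The same bounds hold for $P$.

### 2. An exact representation

Extend fermionic wave functions to the torus $(\mathbb R/2\pi\mathbb Z)^N$, odd in each variable. For a symbol $f(y,m)$ define $\mathrm{Op}(f)e^{im\cdot y}=f(y,m)e^{im\cdot y}$.

Put $\vartheta(k)=\theta(k)-k/c$. For $m=wI$, the signed roots $k=k(m)$ solve

$$k_j=m_j-\frac1\pi\sum_{i\ne j}\sum_\pm\vartheta(k_j\pm k_i).\tag{A5}$$

Using (4) and (A5), the phase in Eq. (3) becomes $m\cdot y+\Sigma$, where

$$\Sigma(y,m)=\sum_{i<j}\sum_\pm\vartheta(k_j\pm k_i)\,\zeta(y_j\pm y_i),\qquad\zeta(z)=1-z/\pi.$$

On the image of the rod map, all these $y_j\pm y_i$ lie in $[a,2\pi-a]$. We may therefore replace $\zeta$ by the periodic sawtooth averaged over $[-a,a]$:

$$\zeta(z)=\sum_{\ell\ge1}\zeta_\ell\sin\ell z,\qquad\zeta_\ell=\frac{2\sin\ell a}{\pi\ell^2a},\qquad W:=\sum_\ell|\zeta_\ell|\le C\log(N\gamma).$$

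Then $U=R\,\mathrm{Op}(e^{i\Sigma})$ maps each $\Phi_I$ exactly to a multiple of $\psi_I$.

Introduce the one-body symbols $f_{\ell,b}=u(m)^b\cos\ell y$ for even $b$ and $f_{\ell,b}=u(m)^b\sin\ell y$ for odd $b$. We use the same letters for their operators. Up to a factor $-i$ for odd $b$,

$$f_{\ell,b}\,\varphi_m=\tfrac12u(m)^b\big[\varphi_{m+\ell}+(-1)^b\varphi_{m-\ell}\big].\tag{A6}$$

For $\alpha=(\ell,b)$ let $X_\alpha=N^{-1}\sum_jf_\alpha(y_j,m_j)$. The operator of any monomial in the $X_\alpha$ has norm at most $1$, because it is an average of products of a function of $y$ and a function of $m$, each bounded by $1$.

We give power series in $u$, $u'$ and the $X_\alpha$ the Banach algebra norm

$$\|\cdot\|_B=\sum|\text{coefficient}|\,B^{\text{degree in }X},$$

with a constant $B\ge2$ fixed below. For $|m_j|\le M$, write $k_j=M\kappa(u(m_j))$. Then (A5) becomes

$$\kappa(u)=u-\frac{N}{\pi M}\Big\langle\sum_\pm\vartheta\big(M\kappa(u)\pm M\kappa(u')\big)\Big\rangle+\frac{\vartheta(2M\kappa(u))}{\pi M},$$

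where $\langle\cdot\rangle$ replaces $u'^b$ by $X_{0,b}$. Since $\vartheta(Mz)=-(Mz/c)^3/3+\dots$ and $M/c\lesssim1/\gamma$, the right side is a contraction on series odd in $u$ with $\|\kappa\|_B\le2$. By uniqueness of the real roots, its fixed point represents them. One iteration gives

$$\kappa=u+\frac{2NM^2}{3\pi c^3}\,(u^3+3uX_{0,2})+\kappa',\qquad\|\kappa'\|_B\lesssim\gamma^{-5}+N^{-1}\gamma^{-3}.$$

For odd $b+b'$ we have the identity

$$\sum_\pm u^b(\pm u')^{b'}\sin\ell(y\pm y')=2f_{\ell,b}(y,m)\,f_{\ell,b'}(y',m').$$

Substitute $\kappa$ into $\Sigma$ and $E_I$, adding and subtracting the terms $i=j$. This gives $\Sigma=\Sigma_2+\Sigma'$ and

$$\Sigma_2=-\frac{2N^2M^3}{3c^3}\sum_\ell\zeta_\ell\,(X_{\ell,3}X_{\ell,0}+3X_{\ell,1}X_{\ell,2}),\qquad\|\Sigma'\|_B\lesssim W\Big(\frac{N^2}{\gamma^5}+\frac N{\gamma^3}\Big),\tag{A7}$$

$$E_I=\sum_jI_j^2+gNM^4(X_{0,4}+3X_{0,2}^2)+E',\qquad\|E'\|_B\lesssim\frac{N^3}{\gamma^5}+\frac{N^2}{\gamma^3}.\tag{A8}$$

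### 3. Removing the phase $\Sigma$

The symbol $\Sigma$ need not be small. We show that it nevertheless acts trivially on the states we need.

Let $\Xi\in\mathcal H_M$ be a normalized Slater determinant with projector $\Pi$, and put $\mu_\alpha=|\operatorname{tr}\Pi f_\alpha|/N$. Call $\alpha=(\ell,b)$ *quiet* if

$$b\le3,\qquad\ell\le N^{1/3},\qquad\|[\Pi,f_\alpha]\|_2\le N^{1/3}.$$

Set $\nu_\alpha=N^{-2/3}$ for quiet $\alpha$ and $\nu_\alpha=N^{-1/3}$ otherwise.

**Lemma 1.** *There is an absolute constant $C_0\ge1$ such that, for $n\le N^{2/3}$,*

$$\|\mathrm{Op}(X_{\alpha_1}\cdots X_{\alpha_n})\Xi\|\le\prod_{i=1}^nC_0(\mu_{\alpha_i}+\sqrt n\,\nu_{\alpha_i}).$$

*Proof.* Consider the one-body operator $\mathcal T=\mathrm{Op}(\exp\sum_iz_if_{\alpha_i})$. The vector to be bounded is $N^{-n}\partial_{z_1}\cdots\partial_{z_n}\mathcal T^{\otimes N}\Xi$ at $z=0$. By Cauchy's formula it suffices to prove $\|\mathcal T^{\otimes N}\Xi\|\le e^{Cn}$ on the circles

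$$|z_i|^{-1}=N(\mu_{\alpha_i}+\sqrt n\,\nu_{\alpha_i}).$$

Let $Z_1$ and $Z_2$ be the sums of the operators $z_if_{\alpha_i}$ over quiet and nonquiet indices. The corresponding sums of $|z_i|$ satisfy $\eta_1\le\sqrt nN^{-1/3}\le1$ and $\eta_2\le\sqrt nN^{-2/3}$.

For quiet indices, commuting $u^b$ past $e^{\pm i\ell y}$ costs at most $3\ell/M\le3N^{-2/3}$ in operator norm. Expanding the exponential therefore gives

$$\mathcal T=e^{Z_1}+Z_2+O(N^{-2/3}\eta_1^2+\eta_1\eta_2+\eta_2^2)=e^{Z_1}+Z_2+O(n/N).$$

Split $Z_1=Z_{\rm d}+Z_{\rm o}$ into its diagonal and off-diagonal blocks with respect to $\Pi$. Then $\|Z_{\rm o}\|_2\le N^{1/3}\eta_1\le\sqrt n$. By Duhamel's formula, $\mathcal Te^{-Z_{\rm d}}=1+Y$ with

$$Y=\int_0^1e^{vZ_1}Z_{\rm o}e^{-vZ_{\rm d}}dv+Z_2+O(n/N).$$

Hence $\|Y\Pi\|_2^2\le Cn$.

Replacing $e^{vZ_1}$ by $e^{vZ_{\rm d}}$ makes the integrand off-diagonal. It changes the trace against $\Pi$ by $O(\|Z_{\rm o}\|_2^2)$. Thus $\operatorname{tr}\Pi Y=\operatorname{tr}\Pi Z_2+O(n)$.

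Finally, $e^{Z_{\rm d}}$ preserves the range of $\Pi$, and $\det V\le e^{\operatorname{tr}(V-1)}$ for $V\ge0$. Therefore

$$\|\mathcal T^{\otimes N}\Xi\|^2\le\exp\big[2\operatorname{Re}\operatorname{tr}\Pi(Z_1+Y)+\|Y\Pi\|_2^2\big]\le e^{Cn},$$

because $|\operatorname{tr}\Pi(Z_1+Z_2)|\le n$. ∎

**Lemma 2.** *Put $\bar\mu_\alpha=\mu_\alpha+\nu_\alpha$. If*

$$\sum_\ell|\zeta_\ell|\,(\bar\mu_{\ell,3}\bar\mu_{\ell,0}+\bar\mu_{\ell,1}\bar\mu_{\ell,2})\lesssim WN^{-2/3},\tag{A9}$$

*then $\|U\Xi-R\Xi\|=O(N^{-\delta})$ for some $\delta>0$ depending only on $\beta$.*

*Proof.* Take $B=2eC_0$. Expand $e^{i\Sigma}-1$ into terms $(i\Sigma_2)^r(i\Sigma')^{r'}/r!\,r'!$, and these into monomials of degree $n$.

Monomials with $n>N^{2/3}$ contribute at most

$$B^{-N^{2/3}}\exp(\|\Sigma_2\|_B+\|\Sigma'\|_B).$$

This is negligible, since $\|\Sigma_2\|_B\lesssim N^{2-3\beta}$ and $2-3\beta<2/3$.

For the other monomials use Lemma 1. Each factor from $\Sigma_2$ costs at most $C_0\sqrt n\,\bar\mu_\alpha$, and each factor from $\Sigma'$ at most $2C_0$. Since $n^r/r!\le e^n$, the total is at most

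$$\sum_{(r,r')\ne(0,0)}(B^2\Theta)^r\,\frac{\|\Sigma'\|_B^{r'}}{r'!},$$

where $\Theta$ is $2N^2M^3/c^3$ times the left side of (A9). Both $\Theta\lesssim N^{4/3-3\beta}$ and $\|\Sigma'\|_B$ decay as powers of $N$. The claim follows because $\|R\|\le1$. ∎

Condition (A9) holds in three cases.

*(i) Every $\Phi_I\in\mathcal H_M$.* The projector is diagonal, so (A6) gives $\mu_{\ell,b}\le1/N$ for $\ell\ge1$.

*(ii) $\Phi(t)$ for most times.* The quantity $\operatorname{tr}Q(t)f_{\ell,b}$ is a sum of $O(M)$ exponentials with bounded coefficients. Their frequencies are $\epsilon(m+\ell)-\epsilon(m)$ with $m\in\mathbb Z$, and they are separated because $\epsilon''\ge2$. By (F2), $\int\mu_{\ell,b}^2dt\lesssim1/N$. Markov's inequality gives (A9) outside a set of measure $\lesssim N^{-1/3}$.

*(iii) $\Phi$ itself.* Put $\ell_0=N^{1/3}/\log N$. Equations (A3) and (A6) give $\mu_{\ell,b}\lesssim1/\ell+N^{-1/2}$. Hence $\bar\mu_{\ell,b}\lesssim N^{-1/3}$ for $\ell>\ell_0$.

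For $\ell\le\ell_0$ and $b\le3$ the index is quiet by (A4), since (A6) consists of two shifts and a part of rank below $\ell$. For odd $b$, the symmetry of $Q$ gives

$$2|\operatorname{tr}Qf_{\ell,b}|=\Big|\sum_{m\ge1}[u(m)^b-u(m+\ell)^b]\,Q_{m,m+\ell}+\sum_{m<\ell}u(m)^b\,Q_{m,\ell-m}\Big|\le C\ell.$$

Thus $\bar\mu_{\ell,b}\le CN^{-2/3}$ for odd $b$. Each product in (A9) has one such factor, and the other factor is at most $2$.

### 4. Proof of the Proposition

For a Slater determinant in $\mathcal H_M$, let $v(y)$ be the vector of orbitals. The pair density is $\|v(y)\wedge v(y')\|^2\le CM^4(y-y')^2$. The probability that some gap is smaller than $a$ is therefore

$$1-\|R\Xi\|^2\le CM^4a^3\lesssim N/\gamma^3.\tag{A10}$$

By case (i), $\|U\Phi_I\|\to1$ uniformly. Orthogonality of the Bethe states then gives $U^\dagger U=1+o(1)$ on $\mathcal H_M$.

Case (i), applied to the small box, also gives $\Psi_0=R\Phi_0+O(N^{-\delta})$. With case (iii) we obtain

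$$\Psi_0=U\Phi+O((\log N)^{-3/2}).$$

Exact time evolution multiplies each component $U\Phi_I$ by $e^{-iE_It}$, so it remains to simplify (A8).

By (F1) and (A4), each $X_{0,b}$ has standard deviation $\lesssim1/N$ in $\Phi_0$. By (A1) and $\operatorname{tr}Pm^2=\sum_{n\le N}q_n^2$, the mean of $X_{0,2}$ is $k_F^2/3M^2+O(1/N)$. These mean-square bounds persist in $\Phi$, which conditions $I$ on an event of probability tending to $1$.

Linearize $X_{0,2}^2$ about $k_F^2/3M^2$, and replace each variable in $E'$ by its mean. This yields

$$E_I=E_0+\sum_j\epsilon(I_j)+\text{error},$$

with mean absolute error $\lesssim N/\gamma^3+N^2/\gamma^5$. Hence, uniformly in $t$,

$$\Psi(t)=e^{-iE_0t}U\Phi(t)+O((\log N)^{-3/2}).$$

The formula for $A$ follows from $U^\dagger U=1+o(1)$, and Eq. (7) follows from case (ii). ∎

## Appendix B: Deriving the profile of canals and ridges

Put $y_0=\pi x_p(t)/L$, which is $j\pi+pt$ folded into $[0,\pi]$. Write $y=y_0+\xi/k_F$.

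### 1. Fermionic density

The density of $\Phi(t)$ is

$$\rho_F=\frac1\pi\sum_{m,m'}Q_{mm'}e^{-it[\epsilon(m)-\epsilon(m')]}\big[\cos(m-m')y-\cos(m+m')y\big].$$

Unfold the ray, split the cosines into exponentials, and fix $r=m-m'$. Consecutive time frequencies differ by $2r(1+o(1))$ in the first cosine, and by $2r(1+o(1))\mp2p$ in the second.

Fact (F2) thus applies to every family except $r=0$ in the first cosine and the resonant $r=\pm p$ in the second. By (A3), the $L^2(dt)$ norms of the nonresonant families sum to $\lesssim\sqrt N$.

The family $r=0$ gives $N/\pi$. In the resonant families, replacing $Q$ by $P^0$ costs $\lesssim\sqrt N$, and replacing $\epsilon(m)$ by $m^2$ costs $\lesssim N^2/\gamma^3$. A Riemann sum remains, so

$$\frac\pi N\rho_F=1-(-1)^{jp}\frac{\sin\pi pd}{\pi pd}\int_0^1\cos(2w\xi)\,dw+\mathcal R(\xi,t),\tag{B1}$$

with $\int|\mathcal R|\,dt\lesssim N^{-1/3}$ uniformly for $|\xi|\le N^{1/10}$.

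### 2. Number fluctuations

Let $N_y$ count the fermions in $[0,y)$. The indicator $\chi$ of $[0,y_0]$ has Fourier coefficients $\chi_\ell=\sin(\ell y_0)/\pi\ell$. We claim that for most times

$$\langle N_{y_0}\rangle=\frac{Ny_0}\pi+o(\sqrt N),\qquad\frac{\operatorname{Var}N_{y_0}}N\to\sigma^2:=\frac8d\sum_{r,\ell\ge1}\frac{\sin^2\pi rd}{\pi^2r^2}\,\chi_\ell^2\sin^2(r\ell t).\tag{B2}$$

The deviation of the mean is $2\sum_{\ell=1}^{2M}\chi_\ell\operatorname{tr}Q(t)\cos\ell y$. It has three parts.

* The part $Q-P^0$ contributes $\lesssim1$ in $L^2(dt)$ by (F2). The reflected terms $m<\ell$ of (A6), taken with $P^0$, also contribute $\lesssim1$.
* The other terms with $\ell>\ell_1$ contribute at most $C\sqrt N\sum_{\ell>\ell_1}\ell^{-2}$ in $L^2(dt)$.
* For fixed $\ell$ and irrational $t/\pi$, we sum $e^{2i\ell mt}$ against a factor of total variation $O(N/\gamma^3)$. This is $O(1)$ by Abel summation.

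Letting $\ell_1\to\infty$ after $N\to\infty$ proves the first claim.

The variance is $\frac12\|[Q(t),\chi]\|_2^2$. Replace $Q$ by the band $|m-m'|\le r_1$ of $P^0$, and then $\chi$ by its Fourier sum with $|\ell|\le\ell_1$. The Hilbert–Schmidt norm changes by at most

$$C\sqrt{\log N}+C\sqrt{N/r_1}+C_{r_1}\sqrt{N/\ell_1}.$$

Apart from $O(1)$ boundary rows, the entry $(m+n,m)$ of the banded commutator, for $m\le k_F$, is

$$\sum_{r+\ell=n}d_r\chi_\ell\,e^{-itr(2m+r)}(e^{-2itr\ell}-1)+o(1).$$

For irrational $t/\pi$, different $r$ become orthogonal on averaging over $m$. Summing the squares, and sending $\ell_1$ and then $r_1$ to infinity, proves the second claim.

Since $\rho_F\le CM$, the difference $N_y-N_{y_0}$ has root mean square $\lesssim N^{1/10}$ for $|\xi|\le N^{1/10}$. Thus (B2) holds for $N_y$ uniformly in that range.

### 3. Applying the rod map

A fermion at $y$ corresponds to an atom at $x=y-aN_y$. Explicitly,

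$$k_F(x-x_p)=\xi-\varsigma Z_y,\qquad Z_y=\frac{N_y-(N-1)y_0/\pi}{\sqrt N},\qquad\varsigma=k_Fa\sqrt N\simeq\frac{2\pi\sqrt N}{d\gamma}.$$

Let $\mathcal N_t$ count the particles for which this coordinate lies in $J$. Then

$$\langle\mathcal N_t\rangle_{\Phi(t)}=\frac1{k_F}\int d\xi\,\rho_F(y,t)\,\mathbb P_y(\xi-\varsigma Z_y\in J),\tag{B3}$$

where $\mathbb P_y$ is conditioned on a fermion at $y$.

Under this conditioning, the other fermions form a Slater determinant whose projector is $Q(t)$ minus a projector of rank one. So $N_y$ is still a Bernoulli sum, and its mean and variance change by $O(1)$.

We have $\varsigma\le CN^{1/18}$ and $a\rho_F\to0$ uniformly. Hoeffding's inequality therefore makes the region $|\xi|>N^{1/10}$ negligible in (B3).

In the remaining region, the Berry–Esseen theorem replaces $Z_y$ by a Gaussian with error $O(N^{-1/2})$. By (B2), the density of this Gaussian differs from the centred one of variance $\sigma^2$ by at most $o(1)$ times a fixed wider Gaussian. The resulting error, integrated over $\xi$, is $o(1)|J|$ for every $\varsigma$. The remainder in (B1) contributes $\lesssim N^{1/10-1/3}$ after time integration.

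The Gaussian convolution multiplies $\cos2w\xi$ by $e^{-2\varsigma^2\sigma^2w^2}$, and $2\varsigma^2\sigma^2=\Gamma_p(1+o(1))$. Hence for most times

$$\frac{\pi k_F}N\langle\mathcal N_t\rangle_{\Phi(t)}=\int_J\mathcal C(\xi,t)\,d\xi+o(1).\tag{B4}$$

We also need, for most times,

$$\langle\mathcal N_t^2\rangle_{\Phi(t)}\le C\log N.\tag{B5}$$

To see this, condition on two fermions at $y$ and $y'$, and bound the pair density by $CM\rho_F(y)$. Pairs with $|y-y'|\le2|J|/k_F$ contribute $O(M/k_F)$ by the calculation just made. A more distant pair can land in the window only if about $|y-y'|/2a$ or more fermions lie between them. The mean number there is at most $CM|y-y'|$, so this has probability $O(e^{-\gamma/C})$ by Chernoff's bound.

### 4. Passing to the interacting gas

The observable $\mathcal N_t$ is not bounded uniformly in $N$, so Eq. (7) must be supplemented by a tail bound. We prove that, for all sufficiently large integers $K\le\gamma$,

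$$\int_0^{t_{\max}}\langle(\mathcal N_t-CK)_+\rangle_{\Psi(t)}\,dt\le C/K.\tag{B6}$$

Let $\mathcal S\ge0$ be twice the kinetic energy density plus the interaction energy density. Then $\int\mathcal S\le2\langle H\rangle\le CN^3$. For a real function $h(x,t)$ vanishing at the walls, the virial identity reads

$$\frac d{dt}\operatorname{Im}\sum_i\langle h(x_i)\partial_i\rangle=\int h'\mathcal S-\frac12\int h'''\rho+\operatorname{Im}\sum_i\langle\dot h(x_i)\partial_i\rangle.$$

It holds for finite sums of Bethe states, and its integrated form extends to all states of finite energy.

Choose $\omega=\operatorname{sech}N(x-x_p(t))$ and $h'=N\omega-(N/L)\int_0^L\omega$. Then $|h|\le C$, $|\dot h|\le CN$ and $|h'''|\le N^3\omega$. Integrating in time and using Cauchy–Schwarz gives

$$\iint\omega\mathcal S\le CN^2\Big(1+\iint\omega\rho\Big).\tag{B7}$$

Next we use local exclusion, as in Ref. [17]. Divide the box into cells $\Delta$ of length $l=L/KN\ge1/c$. Two atoms in a cell with Neumann walls have energy at least $1/Cl^2$. Averaging over pairs, $n_\Delta$ atoms have energy at least $(n_\Delta-1)_+/Cl^2$.

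Put $\mathcal Y=\int dt\sum_\Delta\omega_\Delta\langle(n_\Delta-1)_+\rangle$, where $\omega_\Delta=\max_\Delta\omega$. Then

$$\iint\omega\mathcal S\ge K^2N^2\mathcal Y/C,\qquad\iint\omega\rho\le\mathcal Y+CK.$$

For large $K$, Eq. (B7) now gives $\mathcal Y\le C/K$. The window meets $O(K)$ cells, and $\omega_\Delta\ge1/C$ on each of them. This proves (B6).

Take $K=\lceil(\log N)^{5/4}\rceil$. By (B5) and (B6), replacing $\mathcal N_t$ by $\min(\mathcal N_t,CK)$ costs $o(1)$ in both states for most times. By (7) and (A10), the two truncated means differ by $O(K(\log N)^{-3/2})=o(1)$.

So (B4) holds for $\Psi(t)$ at most times. Finally, (B6) with fixed $K$ gives uniform integrability in $t$, which yields Eq. (10). ∎

## Appendix C: Evaluation of the autocorrelation function

Let $\hat F=\operatorname{diag}e^{-it\epsilon(m)}$. By the Proposition,

$$A(t)=|\det P\hat FP|^2+o(1),$$

with the determinant taken on the range of $P$.

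### 1. The crossover function

At $t=2\pi n+s/k_F^2$, the term $2\pi nm^2$ drops out of the phase. Since $2\pi gk_F^4=\lambda(1+o(1))$, we have $\hat F_m=F_N(m/k_F)$, where $F_N\to F$ smoothly on compact sets.

Multiply $F_N-1$ by a smooth even cutoff with values in $[0,1]$, equal to $1$ on $[-K,K]$. Call the result $\tilde F-1$. The determinant is the expectation of $\prod_j\hat F_{I_j}$ in $\Phi_0$, so by (A1) it changes by $O(K^{-3})$.

On the line, the multiplier $\tilde F-1$ has kernel $k_Fh(k_F(y-y'))$, where

$$h(z)=\frac1\pi\int_0^\infty(\tilde F(w)-1)\cos wz\,dw$$

is a Schwartz function, uniformly in $N$. By the method of images, its kernels for the boxes $[0,\pi]$ and $[0,D_*]$ differ on $[0,D_*]^2$ by

$$k_F\,h\big(k_F(2D_*-y-y')\big)+O(N^{-\infty}).$$

Take small-box modes $i,i'\le N$, and put $u=i/N$, $v=i'/N$. The matrix element is then

$$\tilde F(u)\delta_{ii'}+\frac{2(-1)^{i+i'}}{\pi N}\int_0^\infty\!\!\int_0^\infty\sin(uz)\,h(z+z')\sin(vz')\,dz\,dz'+O(N^{-\infty}).$$

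Let $\tilde G$ be defined from $\tilde F$ as in Theorem 2. We use

$$\int_0^z\sin uz'\,\sin v(z-z')\,dz'=\frac{u\sin vz-v\sin uz}{u^2-v^2},\qquad\int_0^\infty h(z)\sin uz\,dz=-\frac u\pi\tilde G(u).$$

The signs $(-1)^{i+i'}$ do not affect the determinant, and $|\tilde F|=1$ on $[0,1]$. The modulus of the determinant is thus that of

$$\det\big[\delta_{ii'}+N^{-1}\tilde{\mathcal K}(i/N,i'/N)\big],$$

up to $o(1)$. Here $\tilde{\mathcal K}$ is continuous and converges uniformly as $N\to\infty$. The expansion in principal minors consists of Riemann sums and is dominated by Hadamard's inequality. It therefore converges to the Fredholm series.

Removing the cutoff changes the limiting kernel uniformly by $O(\int_K^\infty w^{-4}dw)$. Letting $K\to\infty$ proves Eq. (12).

### 2. The upper bound

Apply $x\le e^{x-1}$ to the squared singular values of $P\hat FP$. This gives

$$|\det P\hat FP|^2\le\exp\Big[-\sum_{m<m'}P_{mm'}^2|\hat F_m-\hat F_{m'}|^2\Big].$$

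For $m,m'\in[k_F/4,3k_F/4]$, Eq. (A2) gives $P_{mm'}=d_{m-m'}+O(1/N)$. The sum is therefore at least

$$\frac12\sum_{r\ge1}d_r^2\sum_m|\hat F_{m+r}-\hat F_m|^2-C,\tag{C1}$$

where $m$ and $m+r$ lie in that interval.

Put $\lambda_t=tgk_F^4\simeq\lambda t/T_*$. We may assume that $\lambda_t$ is large, since otherwise (13) is trivial. The fourth difference of $t\epsilon(m)$ with step $r$ equals $24\lambda_t(r/k_F)^4$. Keep those $r$ for which it lies in $[1,3]$.

This difference is a combination of four successive increments with coefficients $-1,3,-3,1$. At least one increment is therefore at distance $1/8$ or more from $2\pi\mathbb Z$. Hence the inner sum in (C1) is at least $N/C$.

The retained $r$ fill an interval whose length and position are both of order $r_*=N\lambda_t^{-1/4}\to\infty$. Since $\sin^2\pi rd_*$ averages to $1/2$, their sum of $d_r^2$ is at least $1/Cr_*$. Thus (C1) is at least $\lambda_t^{1/4}/C-C$, which proves Eq. (13). ∎

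Finally, let $N^{2/3}\ll\gamma\ll N$. The first-order revival time is $T_*+s/k_F^2$ with $|s|\asymp N^2/\gamma^2\to\infty$. The phase at this time is $s(m/k_F)^2+o(1)$ modulo $2\pi$. The same argument with second differences bounds (C1) below by $|s|^{1/2}/C-C$. Hence $A\to0$ there, as stated in Sec. IV.
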